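\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newenvironment{parts}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title{Complete locally convex topologies on field extensions of the
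  real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We show that every field extension of $\R$ or $\C$, of arbitrary
    cardinality, carries a complete Hausdorff locally convex topology
    with jointly continuous multiplication. In particular this holds
    for the field $\C(t)$, on which Williamson found a locally convex
    and Waelbroeck a complete algebra topology. The proof combines a
    recursive construction of seminorms with a field of Hahn series
    controlled by countably many majorants. Completeness is enforced
    by sums of residues. The same methods give a locally convex
    algebra topology with closed prime ideals on every commutative
    unital algebra, which for $C(X)$ answers a question of Henriksen.
    On the other hand, we exhibit a normed algebra which has no
    complete Hausdorff algebra topology at all.
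\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A real or complex algebra is called \emph{topologizable} if it has a
Hausdorff vector space topology for which the multiplication is
jointly continuous. Separate continuity is always available, since one
can take the finest locally convex topology. Joint continuity is a
true restriction. Żelazko proved that every countably generated
algebra is a complete locally convex algebra \cite{zelazko:1994},
while the endomorphisms of an infinite-dimensional vector space have
no Hausdorff locally convex algebra topology \cite{zelazko:1990}.
Müller found a commutative algebra which is not topologizable at all
\cite{mueller:1991}, and Frankiewicz and Plebanek gave a
non-topologizable algebra with only $\aleph_1$ generators
\cite{frankiewicz.plebanek:1995}. For this circle of problems see also
\cite{zelazko:1996}.

Fields are the classical test case. Apart from $\R$ and $\C$ they are
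never countably generated as algebras, and the Gelfand-Mazur theorem
limits what one can hope for. By Arens \cite{arens:1947} the inversion
of any other Hausdorff locally convex field is discontinuous, and by
Żelazko \cite{zelazko:1960} its topology cannot be both complete and
metrizable. Within these limits there are examples. Williamson
\cite{williamson:1954} used weighted sums of Laurent coefficients to
make $\C(t)$ a metrizable locally convex algebra, which is then
necessarily incomplete. Waelbroeck \cite{waelbroeck:1971} obtained a
complete topology on $\C(t)$ by giving up local convexity. Some
analytically defined fields do have both properties, the standard
example being the germs of meromorphic functions at $0 \in \C$ with
their inductive limit topology. But $\C(t)$ is a proper dense subfield
of this one. To our knowledge it has remained open whether $\C(t)$
itself has an algebra topology which is complete and locally convex at
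the same time.

For large fields already the existence of a topology is an issue.
Henriksen asked whether the algebra $C(X)$ of continuous real
functions on a topological space can be topologized in such a way that
all maximal ideals are closed. Hinrichs \cite{hinrichs:1964} showed
that this amounts to topologizing all residue fields of $C(X)$, and he
settled special cases. For the field of meromorphic functions,
Grosse-Erdmann \cite{grosse-erdmann:1995} asked among other things for
a Hausdorff locally convex algebra topology, and for a metrizable one.
A completely metrizable one does not exist, see the recent discussion
of his question by Slutsky, Sodin, and Wennman
\cite[Cor.~B.10]{slutsky.sodin.wennman:2025}.

The main result of this work is that there is no obstruction of this
kind for fields: \emph{every} field extension of $\R$ or $\C$ is a
complete Hausdorff locally convex algebra in a suitable topology. No
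assumption is made on the cardinality, on the transcendence degree, or
on the algebraic part of the extension. Every such field also has a
metrizable locally convex algebra topology, and Henriksen's question
has a positive answer even within the class of locally convex
topologies. The main result is specific to fields. We show by an
example that a topologizable algebra need not have any complete
Hausdorff algebra topology.

Joint continuity is the easy part of the proof. Starting from a
seminorm which one wants to be continuous, one produces a second
seminorm controlling the first on products, and iterates. For algebras
of countable dimension such recursions were given by Cuntz
\cite[Prop.~2.1]{cuntz:2005} and, with prescribed continuous
functionals, by Beiser and Waldmann
\cite[Sect.~2]{beiser.waldmann:2014}. We use a variant in which the
countable basis is replaced by a countable cover of the algebra.

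The real difficulty is completeness. In a locally convex algebra the
resolvent identity forces the uncountably many fractions
$(t-a)^{-1}$ to cluster. One therefore has to prevent infinite sums
and integrals of them from appearing in the completion. We do this
with seminorms built from sums of residues over suitable sets of
poles. They force the limit of a Cauchy net to have finitely many
poles, each of finite order, with respect to every variable. This is
enough to identify the limit as a rational function. The estimates
rest on Cauchy's method of majorants, and the identification borrows
from Weil's description of differentials as linear forms on adeles.

The sections are arranged as follows.
Section~\ref{sec:General} contains the recursion and reduces the
problem to a complete topology with \emph{separately} continuous
multiplication, see Theorem~\ref{theorem:Criterion}. In
Section~\ref{sec:Hahn} we construct an algebraically closed field of
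Hahn series, into which a given field can be embedded, together with a
Köthe space containing it. Section~\ref{sec:Rational} is the core of
the paper. There we introduce the residue seminorms on the rational
functions in an arbitrary set of variables and prove completeness in
Theorem~\ref{theorem:RationalComplete}. In Section~\ref{sec:Fields} we
pass to algebraic extensions by means of the trace and obtain the main
result, Theorem~\ref{theorem:Main}. Section~\ref{sec:Further} treats
Henriksen's question and the counterexamples.
Appendix~\ref{sec:Appendix} lists the facts on valued fields and
profinite groups which we use.

\section{The general construction}
\label{sec:General}

Algebras are associative and, unless stated otherwise, real. Seminorms
are real seminorms. An \emph{algebra topology} is a vector space
topology with jointly continuous multiplication. If a unital complex
algebra has a locally convex algebra topology as a real algebra, then
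multiplication by $\mathrm{i}$ is continuous and we have a complex
locally convex algebra. So the complex case needs no separate
treatment. An \emph{exhaustion} of a set is an increasing sequence of
subsets whose union is the whole set.

\subsection{Admissible seminorms}

\begin{definition}
    \label{definition:Admissible}
    A seminorm $p$ on an algebra $\mathcal{A}$ is called admissible if
    there is an exhaustion $(C_N)$ of $\mathcal{A}$ such that $p$ is
    bounded on
    \begin{equation}
        C_N^r = \{x_1 \cdots x_r \mid x_1, \ldots, x_r \in C_N\}
    \end{equation}
    for all $N, r \ge 1$.
\end{definition}

The exhaustion may depend on $p$, and we shall make heavy use of this
freedom.

\begin{lemma}
    \label{lemma:Admissible}
    Let $p$ and $p'$ be admissible seminorms on $\mathcal{A}$.
    \begin{parts}
    \item The seminorm $p + p'$, every seminorm below $p$, and
        $x \mapsto p(gx)$ for fixed $g \in \mathcal{A}$ are
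        admissible. So is the pull-back of $p$ by an algebra
        homomorphism.
    \item There is an admissible seminorm $q$ such that
        \begin{equation}
            \label{eq:Partner}
            p(xy) \le q(x) q(y)
            \quad \textrm{for all } x, y \in \mathcal{A}.
        \end{equation}
    \end{parts}
\end{lemma}
\begin{proof}
    For the first part one intersects two exhaustions, keeps the given
    one, adjoins $g$ to it, or takes preimages. For the second, put
    $D_N = C_N^1 \cup \cdots \cup C_N^N$ and
    $w_N = \max(1, \sup p(D_{2N}))$. If $x \in D_M$ and $y \in D_N$
    then $p(xy) \le w_{\max(M, N)} \le w_M w_N$. Hence the seminorm
    \[
    q(x) = \inf \Big\{
    \sum\nolimits_i |\lambda_i| w_{N_i}
    \; \Big| \;
    x = \sum\nolimits_i \lambda_i x_i
    \textrm{ (finite sum)}, \;
    \lambda_i \in \R, \; x_i \in D_{N_i}
    \Big\}
    \]
    satisfies \eqref{eq:Partner}. It is admissible because
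    $q \le w_N$ on $D_N$.
\end{proof}

In particular, the collection of all admissible seminorms defines a
locally convex algebra topology on $\mathcal{A}$, which need not be
Hausdorff.

\subsection{From separate to joint continuity}

We shall repeatedly use the following standard observation.

\begin{lemma}
    \label{lemma:LSC}
    Let $(x_\lambda)$ be a net converging to $x$ in a vector space
    topology $\sigma$, and let $p$ be a $\sigma$-lower semicontinuous
    seminorm. If the net is Cauchy for $p$ then
    $p(x_\lambda - x) \to 0$.
\end{lemma}
\begin{proof}
    We have
    $p(x_\lambda - x) \le \liminf_\mu p(x_\lambda - x_\mu)$.
\end{proof}

\begin{theorem}
    \label{theorem:Criterion}
    Let $\tau_0$ be a complete Hausdorff topology on $\mathcal{A}$
    which is defined by admissible seminorms and makes the
    multiplication separately continuous. Then $\mathcal{A}$ has a
    complete locally convex algebra topology which is finer than
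    $\tau_0$.
\end{theorem}
\begin{proof}
    Let $\mathcal{P}$ be the set of all admissible $\tau_0$-lower
    semicontinuous seminorms. It is closed under sums and defines a
    topology $\tau$ finer than $\tau_0$. A $\tau$-Cauchy net converges
    in $\tau_0$, and hence in $\tau$ by Lemma~\ref{lemma:LSC}.

    Given $p \in \mathcal{P}$, choose $q$ as in \eqref{eq:Partner} and
    let $U = \{q \le 1\}$. Then $UU$ lies in the $\tau_0$-closed set
    $\{p \le 1\}$. Using separate continuity twice, we see that the
    same holds for $\overline{U}\,\overline{U}$, where $\overline{U}$
    is the $\tau_0$-closure. The Minkowski functional $\overline{q}$
    of $\overline{U}$ is $\tau_0$-lower semicontinuous and at most
    $q$. Thus $\overline{q} \in \mathcal{P}$, and
    $p(xy) \le \overline{q}(x) \overline{q}(y)$ by homogeneity.
\end{proof}

\section{Hahn series with majorants}
\label{sec:Hahn}

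To apply Theorem~\ref{theorem:Criterion} we need a supply of linear
functionals on an abstract field. They will come from series
expansions.

\subsection{Bounded sets of series}

Let $T$ be a linearly ordered set. Let $\Gamma = \Gamma_T$ be the
group of finitely supported maps $\gamma\colon T \to \Q$, where
$\gamma > 0$ means that the first nonzero value of $\gamma$ is
positive. The \emph{pattern} of $\gamma$ is the finite sequence of its
nonzero values, listed in the order of $T$. There are only countably
many patterns, however large $T$ is.

Let $H = H_T$ be the field of Hahn series
$x = \sum_{\gamma \in \Gamma} [x]_\gamma X^\gamma$ with complex
coefficients and well-ordered support. Its valuation $v(x)$ is the
least element of the support, and $v(0) = \infty$. We identify
$t \in T$ with the monomial whose exponent is the indicator function
of $\{t\}$. A series, or any element of $\C^\Gamma$, \emph{involves}
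$t$ if $\gamma(t) \ne 0$ for some $\gamma$ in its support. We put
$|x| = \sum_\gamma |[x]_\gamma| X^\gamma$, and we write $x \prec m$ if
$m$ has real coefficients and $|[x]_\gamma| \le [m]_\gamma$ for all
$\gamma$. This relation is compatible with sums and products.

For $T = \{1, \ldots, n\}$, $n \ge 0$, we write $H_n$. If
$J \subseteq T$ has $n$ elements, its increasing enumeration induces
embeddings $\Q^n \to \Gamma_T$ and $H_n \to H_T$, both denoted by
$\iota_J$.

Finally, for $r \ge 1$ let $Y_r \in \Z[[a_0, \ldots, a_r]]$ be the
unique power series without constant term which solves
\begin{equation}
    \label{eq:Yr}
    Y_r = a_0 + a_1 Y_r + \cdots + a_r Y_r^r.
\end{equation}
Its coefficients are nonnegative, and $Y_1 = a_0/(1 - a_1)$. Hahn
series of positive valuation can be substituted into $Y_r$, see
Appendix~\ref{sec:Appendix}.

\begin{definition}
    \label{definition:Majorants}
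    The sets of majorants $\mathcal{M}_n \subseteq H_n$, $n \ge 0$,
    are the smallest sets with the following properties:
    \begin{parts}
    \item $\mathcal{M}_n$ contains $0$ and all monomials $X^\delta$,
        and it is closed under sums and products.
    \item $\iota_J(\mathcal{M}_n) \subseteq \mathcal{M}_{n'}$ for all
        $J \subseteq \{1, \ldots, n'\}$ with $n$ elements.
    \item If $m \in \mathcal{M}_n$ and $\delta \in \Q^n$ then
        $m_{>\delta} = \sum_{\gamma > \delta} [m]_\gamma X^\gamma \in
        \mathcal{M}_n$.
    \item If $m_0, \ldots, m_r \in \mathcal{M}_n$ have positive
        valuation then $Y_r(m_0, \ldots, m_r) \in \mathcal{M}_n$.
    \end{parts}
    A set $B \subseteq H_T$ is called bounded if there is a finite
    list of majorants such that every $x \in B$ satisfies
    $x \prec \iota_J(m)$ for some $m$ from the list and some
    $J \subseteq T$. The union of all bounded sets is denoted by
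    $\Lambda = \Lambda_T$.
\end{definition}

Note that the set $J$ of variables may vary with $x$. Each single
element of $\Lambda$ involves only finitely many variables.

\begin{lemma}
    \label{lemma:Bounded}
    Let $B$ and $B'$ be bounded.
    \begin{parts}
    \item There is an exhaustion $(B_N)$ of $\Lambda$ by bounded sets
        such that every bounded set lies in some $B_N$.
    \item The sets $B \cup B'$, $B + B'$, $BB'$, and
        $\{x \mid x \prec |y| \textrm{ for some } y \in B\}$ are
        bounded.
    \item For each $\gamma$ the function $x \mapsto [x]_\gamma$ is
        bounded on $B$.
    \item Fix a pattern and $\epsilon > 0$. The inverses of those
        $x \in B$ whose leading term $\alpha X^\gamma$ has
        $|\alpha| \ge \epsilon$ and $\gamma$ of the given pattern form
        a bounded set.
    \end{parts}
\end{lemma}
\begin{proof}
    The majorants are generated from countably many elements by
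    countably many finitary operations. So there are countably many of
    them, which gives the first part.

    If $x \prec \iota_J(m)$ and $x' \prec \iota_{J'}(m')$, both
    dominating series can be written as images of majorants under
    $\iota_{J \cup J'}$. These majorants depend only on $m$, $m'$, and
    the position of $J$ and $J'$ inside $J \cup J'$, for which there
    are finitely many possibilities. This proves the second part for
    sums and products, and the other two cases are immediate. The
    third part holds because $\Q^n$ has only finitely many elements of
    a given pattern.

    For the last part let $x \prec \iota_J(m)$ with
    $m \in \mathcal{M}_n$. Then $\gamma = \iota_J(\delta)$ for one of
    finitely many $\delta \in \Q^n$. Fix an integer
    $M \ge 1/\epsilon$ and put $m' = M X^{-\delta} m_{>\delta}$. We
    have $x = \alpha X^\gamma (1 - u)$ with $u \prec \iota_J(m')$, and
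    therefore
    \[
    x^{-1}
    = \alpha^{-1} X^{-\gamma} \big(1 + Y_1(u, u)\big)
    \prec \iota_J\big(M X^{-\delta} (1 + Y_1(m', m'))\big).
    \qedhere
    \]
\end{proof}

We fix an exhaustion $(B_N)$ as in the first part from now on.

\begin{proposition}
    \label{proposition:AlgClosed}
    $\Lambda_T$ is an algebraically closed field containing $\C(T)$.
    The seminorms $x \mapsto |[x]_\gamma|$ on it are admissible.
\end{proposition}
\begin{proof}
    By Lemma~\ref{lemma:Bounded}, $\Lambda$ is a field, and the
    exhaustion $(B_N)$ shows the admissibility. As a valued field,
    $\Lambda$ has residue field $\C$ and the divisible value group
    $\Gamma$. By Appendix~\ref{sec:Appendix} it remains to find a zero
    in the valuation ring of $\Lambda$ for each polynomial
    $1 + Z + c_2 Z^2 + \cdots + c_r Z^r$ with $c_i \in \Lambda$ and
    $v(c_i) > 0$. With $Z = y - 1$ the equation becomes
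    $y = b_0 + b_1 y + \cdots + b_r y^r$, where $b_i \in \Lambda$ and
    $v(b_i) > 0$. There are one $J$ and majorants $m_i$ with
    $b_i \prec \iota_J(m_i)$, and we may replace $m_i$ by
    $(m_i)_{>0}$. Then $y = Y_r(b_0, \ldots, b_r)$ is a solution of
    positive valuation, and
    $y \prec \iota_J(Y_r(m_0, \ldots, m_r))$.
\end{proof}

\subsection{A Köthe space}

For $w\colon \Gamma \to [0, \infty)$ and $c \in \C^\Gamma$ we put
$\norm{c}_w = \sum_\gamma w_\gamma |[c]_\gamma|$.

\begin{definition}
    \label{definition:Moderate}
    The weight $w$ is called moderate if there is an exhaustion
    $(T_N)$ of $T$ such that, for all $M$ and $N$, the function
    $\norm{\,\cdot\,}_w$ is bounded on the set of those $x \in B_M$
    which involve only variables from $T_N$. We set
    \begin{equation}
        E = \big\{c \in \C^\Gamma \; \big| \;
        \norm{c}_w < \infty \textrm{ for all moderate } w\big\}.
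    \end{equation}
\end{definition}

Finitely supported weights are moderate, and so are sums of two
moderate weights. Hence $E$, with the seminorms
$\norm{\,\cdot\,}_w$, is a complete Hausdorff locally convex space. It
contains $\Lambda$, its coefficient functionals are continuous, and
the finitely supported elements are dense.

\begin{lemma}
    \label{lemma:Koethe}
    The space $E$ has the following properties:
    \begin{parts}
    \item Multiplication by $g \in \Lambda$ extends continuously from
        $\Lambda$ to $E$. This makes $E$ a vector space over
        $\Lambda$.
    \item Every $c \in E$ involves only finitely many variables.
    \end{parts}
\end{lemma}
\begin{proof}
    For a moderate $w$ put $w'_\gamma = \norm{X^\gamma g}_w$. For
    $x \in \Lambda$ we have
    $\norm{gx}_w \le \norm{|g|\,|x|}_w = \norm{x}_{w'}$. The equality
    shows that $w'$ is moderate, and the inequality gives the
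    continuity. The vector space axioms follow by density.

    If $c \in \C^\Gamma$ involves infinitely many variables, we find
    distinct $\gamma_n$ in its support and distinct $s_n \in T$ with
    $\gamma_n(s_n) \ne 0$. Let $w_{\gamma_n} = 1/|[c]_{\gamma_n}|$ and
    $w = 0$ elsewhere. On series involving only variables from
    $T_N = T \setminus \{s_n \mid n \ge N\}$, just the terms with
    $n < N$ contribute to $\norm{\,\cdot\,}_w$. So $w$ is moderate,
    while $\norm{c}_w = \infty$.
\end{proof}

\section{The field of rational functions}
\label{sec:Rational}

Let $T$ be nonempty, let $k = \R(T) \subseteq \Lambda$, and let
$\kbar$ be the algebraic closure of $k$ in $\Lambda$. We study the
elements of $k$ as functions of one variable at a time. For $t \in T$
let $F = F^{(t)}$ be the algebraic closure of
$\R(T \setminus \{t\})$ in $\Lambda$, so that
\begin{equation}
    k \subseteq F(t) \subseteq \kbar.
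\end{equation}
By Proposition~\ref{proposition:AlgClosed}, applied to
$T \setminus \{t\}$, no element of $F$ involves $t$.

\subsection{Separated partitions}

We want to sum residues over subsets of $F$. Such a sum is large when
a pole inside the subset is close to a pole outside. The next
definition keeps this effect under control.

\begin{definition}
    \label{definition:Separated}
    A partition $(S_i)_{i \in I}$ of $F$ is called separated if $F$
    has an exhaustion $(F_N)$ such that each of the sets
    \begin{equation}
        \label{eq:Separated}
        \big\{(a - b)^{-1} \; \big| \;
        a, b \in F_N \textrm{ lie in different blocks}\big\}
    \end{equation}
    is bounded. A set $S \subseteq F$ is called split if the partition
    into $S$ and $F \setminus S$ is separated.
\end{definition}

Here $I$ may be uncountable, and blocks may be empty. The basic
examples are the spheres
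\begin{equation}
    \Sigma_\delta(z) = \{a \in F \mid v(a - z) = \delta\},
    \qquad z \in H, \quad \delta \in \Gamma \cup \{\infty\}.
\end{equation}

\begin{lemma}
    \label{lemma:Partitions}
    Separated partitions have the following properties:
    \begin{parts}
    \item The common refinement of two separated partitions is
        separated, and every union of blocks of a separated partition
        is split. In particular, the split sets form a Boolean
        algebra.
    \item Let $(S_i)$ be separated, let $i_1, i_2, \ldots$ be
        distinct, and let $S'_n \subseteq S_{i_n}$ be split. Cutting
        each $S_{i_n}$ into $S'_n$ and $S_{i_n} \setminus S'_n$ gives
        a separated partition.
    \item For every $z \in H$ the spheres $\Sigma_\delta(z)$ form a
        separated partition. In particular, points are split.
    \item Let $\delta \in \Gamma$ and let $(D_n)$ be a countable
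        partition of $\C$ into $\sigma$-compact sets. The partition
        into spheres stays separated if $\Sigma_\delta(z)$ is cut into
        the sets
        $\{a \in \Sigma_\delta(z) \mid [a - z]_\delta \in D_n\}$.
    \end{parts}
\end{lemma}
\begin{proof}
    For the first part one intersects two exhaustions or keeps the
    given one. For the second, let $(F_N)$ and $(F_{n,N})_N$ be
    exhaustions for $(S_i)$ and $S'_n$. Remove from $F_N$ the blocks
    $S_{i_n}$ with $n > N$ and the sets $S_{i_n} \setminus F_{n,N}$
    with $n \le N$. This gives an exhaustion as required.

    For the third part we enumerate the patterns. Let $F_N$ consist of
    those $a \in F \cap B_N$ for which either $a = z$, or the leading
    term $\alpha X^\gamma$ of $a - z$ has $|\alpha| \ge 1/N$ and
    $\gamma$ has one of the first $N$ patterns. If $a, b \in F_N$ and
    $v(a - z) < v(b - z)$, then $a - b \in B_N - B_N$ has the same
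    leading term as $a - z$. So \eqref{eq:Separated} is bounded by the
    last part of Lemma~\ref{lemma:Bounded}.

    For the fourth part let $(D_{n,N})_N$ be an exhaustion of $D_n$ by
    compact sets. Shrink $F_N$ by requiring
    $[a - z]_\delta \in \bigcup_{n \le N} D_{n,N}$ whenever
    $a \in \Sigma_\delta(z)$. If $a, b \in F_N$ lie in different
    pieces of this sphere, then $v(a - b) = \delta$. The modulus of
    the leading coefficient of $a - b$ is at least the minimal
    distance between finitely many disjoint compact sets. Again
    Lemma~\ref{lemma:Bounded} applies.
\end{proof}

There are enough separated partitions to isolate points:

\begin{proposition}
    \label{proposition:Ultrafilter}
    Let $\mathcal{U}$ be an ultrafilter of the Boolean algebra of
    split sets which contains a block of every separated partition.
    Then $\mathcal{U}$ contains a one-point set.
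\end{proposition}
\begin{proof}
    For $z \in H$ and $\gamma \in \Gamma$ the ball
    $U_\gamma(z) = \{a \in F \mid v(a - z) > \gamma\}$ is a union of
    spheres and hence split. Let $\Delta$ be the set of those $\gamma$
    for which $\mathcal{U}$ contains a ball $U_\gamma(z_\gamma)$. It
    is an initial segment of $\Gamma$, possibly empty. Any two of
    these balls meet. So there is a $z \in \C^\Gamma$, supported in
    $\Delta$, which for each $\gamma \in \Delta$ agrees with
    $z_\gamma$ at all exponents $\le \gamma$. The part of its support
    below any $\gamma \in \Delta$ is well-ordered, hence so is the
    whole support. Thus $z \in H$, and $U_\gamma(z) \in \mathcal{U}$
    for all $\gamma \in \Delta$.

    Some sphere $\Sigma_\delta(z)$ belongs to $\mathcal{U}$. If
    $\delta = \infty$, this sphere is $\{z\}$ and we are done. Suppose
    that $\delta \in \Gamma$. By the last part of
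    Lemma~\ref{lemma:Partitions}, the ultrafilter selects one set from
    every countable partition of $\C$ into $\sigma$-compact sets, and
    any two selected sets meet. The selected half-open dyadic squares
    are nested, and their closures shrink to a point $\alpha$. Now
    partition $\C$ into $\{\alpha\}$ and the annuli
    $2^j \le |\zeta - \alpha| < 2^{j+1}$, $j \in \Z$. Each annulus
    misses one of the selected squares, so $\{\alpha\}$ is selected.
    It follows that $U_\delta(z + \alpha X^\delta) \in \mathcal{U}$,
    whence $\delta \in \Delta$. But then $\mathcal{U}$ contains the
    disjoint sets $U_\delta(z)$ and $\Sigma_\delta(z)$, which is
    impossible.
\end{proof}

\subsection{The residue seminorms}

For $h \in F(t)$ and $S \subseteq F \cup \{\infty\}$ we define the
complex number
\begin{equation}
    \rho_S(h) = \Big[\sum_{a \in S} \Res_a (h \,\mathrm{d}t)\Big]_0,
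\end{equation}
and we write $\rho_a = \rho_{\{a\}}$. Thus
$\rho_\infty = -\rho_F$. The order of vanishing at $a$ is denoted by
$\ord_a$, where $\ord_\infty = -\deg_t$. The Hahn coefficients are a
special case of these functionals. To see this, consider the split set
\begin{equation}
    O = \{a \in F \mid v(a) > v(t)\},
\end{equation}
which contains $0$.

\begin{lemma}
    \label{lemma:Cauchy}
    Let $h \in F(t)$. Then $\gamma(t) \in \Z$ for all $\gamma$ in the
    support of $h$, and
    \begin{equation}
        \label{eq:Cauchy}
        [th]_0 = \rho_O(h).
    \end{equation}
\end{lemma}
\begin{proof}
    By partial fractions we may assume that $h = b t^l$ with $l \ge 0$
    or $h = b (t - a)^{-l}$ with $l \ge 1$, where $a, b \in F$. In the
    first case both sides vanish. In the second case we have
    $v(a) \ne v(t)$, as $a$ does not involve $t$. If $a \in O$ we
    expand $h$ in powers of $a/t$. Then both sides equal $[b]_0$ for
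    $l = 1$ and vanish for $l > 1$. If $a \notin O$ we expand in
    powers of $t/a$, and both sides vanish. The expansions also show
    the first claim.
\end{proof}

\begin{definition}
    \label{definition:Basic}
    The basic seminorms on $k$ are the following, where $t$ runs
    through $T$:
    \begin{parts}
    \item the seminorms $\norm{f}_w$ with a moderate weight $w$;
    \item the seminorms
        \begin{equation}
            \label{eq:PartitionSeminorm}
            \sum_{i \in I} |\rho_{S_i}(g_i f)|,
        \end{equation}
        where $(S_i)_{i \in I}$ is a separated partition of $F$, the
        $g_i$ are taken from a countable subset of $F(t)$, and $g_i$
        has a pole in $S_i$ for only finitely many $i$;
    \item the seminorms
        \begin{equation}
            \label{eq:OrderSeminorm}
            \sum_{n = 1}^\infty |\rho_a(g_n f)|,
        \end{equation}
        where $a \in F \cup \{\infty\}$, $g_n \in F(t)$, and
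        $\ord_a g_n \to \infty$.
    \end{parts}
    The topology they define is denoted by $\tau_k$.
\end{definition}

For each $f \in k$ the sums \eqref{eq:PartitionSeminorm} and
\eqref{eq:OrderSeminorm} have only finitely many nonzero terms. The
topology $\tau_k$ is Hausdorff. Multiplication by a fixed $h \in k$ is
continuous: for the first kind of seminorms this is
Lemma~\ref{lemma:Koethe}, and the other two kinds are stable under
replacing every $g_i$ or $g_n$ by its product with $h$.

\subsection{Completeness}

Let $(f_\lambda)$ be a $\tau_k$-Cauchy net. It has a limit $c$ in $E$.
We fix $t \in T$. For $g \in F(t)$, and for $S$ split or
$S = \{\infty\}$, the limit
\begin{equation}
    \xi_S(g) = \lim_\lambda \rho_S(g f_\lambda)
\end{equation}
exists. It is $\C$-linear in $g$ and finitely additive in $S$, and
$\xi_\infty = -\xi_F$. Lemmas~\ref{lemma:Koethe} and
\ref{lemma:Cauchy} give
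\begin{equation}
    \label{eq:CauchyLimit}
    [t g c]_0 = \xi_O(g)
    \quad \textrm{for all } g \in F(t).
\end{equation}
The next proposition says that the limit of the net has only finitely
many poles, each of finite order.

\begin{proposition}
    \label{proposition:FinitePoles}
    There are integers $m_a \ge 0$ for $a \in F \cup \{\infty\}$, only
    finitely many of them nonzero, with the following properties:
    \begin{parts}
    \item $\xi_a(g) = 0$ whenever $\ord_a g \ge m_a$.
    \item $\xi_S(g) = \sum_{a \in S} \xi_a(g)$ for all split $S$ and
        all $g \in F(t)$.
    \end{parts}
\end{proposition}
\begin{proof}
    For data as in \eqref{eq:PartitionSeminorm} the families
    $(\rho_{S_i}(g_i f_\lambda))_{i \in I}$ form a Cauchy net in
    $\ell^1(I)$. Therefore
    \[
    \big(\rho_{S_i}(g_i f_\lambda)\big)_{i \in I}
    \longrightarrow
    \big(\xi_{S_i}(g_i)\big)_{i \in I}
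    \quad \textrm{in } \ell^1(I).
    \tag{$*$}
    \]
    Call a split set $S$ \emph{null} if $\xi_{S'}(g) = 0$ for all
    split $S' \subseteq S$ and all $g \in F(t)$ without poles in $S'$.
    The null sets form an ideal in the Boolean algebra of split sets.

    Let $(S_i)$ be a separated partition. We claim that all but
    finitely many blocks are null. Otherwise there are distinct
    indices $i_n$, split sets $S'_n \subseteq S_{i_n}$, and functions
    $g_n$ without poles in $S'_n$ such that $\xi_{S'_n}(g_n) = 1$.
    Refine the partition as in the second part of
    Lemma~\ref{lemma:Partitions}. Assign $g_n$ to the block $S'_n$ and
    $0$ to all other blocks. Then the limit in ($*$) is not summable,
    a contradiction.

    Next, the union of all null blocks is null. Indeed, let $S'$ be a
    split subset of it and let $g$ have no pole in $S'$. We apply
    ($*$) to the common refinement of $(S_i)$ and
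    $\{S', F \setminus S'\}$, with the same function $g$ on every
    block. Summing over the blocks contained in $S'$ gives
    $\xi_{S'}(g) = \sum_i \xi_{S' \cap S_i}(g) = 0$.

    Let $\mathcal{N}$ be the ideal consisting of the unions of a null
    set and a finite set. If $F \notin \mathcal{N}$, there is an
    ultrafilter $\mathcal{U}$ of split sets disjoint from
    $\mathcal{N}$. By the two previous paragraphs, $\mathcal{U}$
    contains a block of every separated partition. By
    Proposition~\ref{proposition:Ultrafilter} it contains a one-point
    set, which belongs to $\mathcal{N}$. This contradiction shows that
    $F \setminus A$ is null for some finite set $A$.

    For $a \in F \setminus A$ we can thus take $m_a = 0$. Suppose that
    no $m_a$ exists for some $a \in A \cup \{\infty\}$. Then there are
    $g_n$ with $\ord_a g_n \ge n$ and $\xi_a(g_n) = 1$. This is
    impossible, since the seminorm \eqref{eq:OrderSeminorm} is
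    eventually bounded along the net. For the second part, remove from
    $S$ the finitely many points which lie in $A$ or are poles of $g$.
    The remaining set contributes zero to both sides.
\end{proof}

\begin{lemma}
    \label{lemma:OneVariable}
    For the limit $c$ and the fixed variable $t$ the following holds:
    \begin{parts}
    \item There is a nonzero $q_t \in \R[T]$ such that $\gamma(t)$
        ranges over a finite set of nonnegative integers as $\gamma$
        runs through the support of $q_t c$.
    \item If $c = 0$ then $\xi_S = 0$ for all split $S$ and for
        $S = \{\infty\}$.
    \end{parts}
\end{lemma}
\begin{proof}
    The elements of $F$ are algebraic over $\R(T \setminus \{t\})$. So
    there is a nonzero $q_t \in \R[T]$ with $\ord_a q_t \ge m_a$ for
    all $a \in F$. Let $\gamma \in \Gamma$ and $l = \gamma(t)$. If
    $l \notin \Z$ then
    $[q_t c]_\gamma = \lim [q_t f_\lambda]_\gamma = 0$. Otherwise
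    $X^{-\gamma} = u t^{-l}$ with a monomial $u \in F$, and
    \eqref{eq:CauchyLimit} gives
    \[
    [q_t c]_\gamma = \xi_O(h)
    \quad \textrm{with} \quad
    h = u q_t t^{-l-1}.
    \]
    If $l < 0$ then $\ord_a h \ge m_a$ for all $a \in F$, so
    $\xi_O(h) = 0$. If $l \ge \deg_t q_t + m_\infty$ then
    $\ord_a h \ge m_a$ for all $a \ne 0$, including $a = \infty$. As
    $0 \in O$, we obtain
    $\xi_O(h) = -\xi_{F \setminus O}(h) - \xi_\infty(h) = 0$. This
    proves the first part.

    For the second part let $a \ne b$ be points of
    $F \cup \{\infty\}$ and let $g \in F(t)$. There is a
    $g' \in F(t)$ with
    \[
    \ord_a(g' - g) \ge m_a
    \quad \textrm{and} \quad
    \ord_{a'} g' \ge m_{a'} \textrm{ for all } a' \ne a, b.
    \]
    Indeed, after a Möbius transformation we have $b = \infty$, and
    then this follows from the Chinese remainder theorem in $F[t]$.
    Now $c = 0$ implies $\xi_O = 0$ by \eqref{eq:CauchyLimit}. For
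    $a \in O$ we take $b = \infty$ and get
    $\xi_a(g) = \xi_a(g') = \xi_O(g') = 0$. In particular
    $\xi_{\{0\}} = 0$. For $a \notin O$ we take $b = 0$ and get
    \[
    0 = \xi_F(g') + \xi_\infty(g')
    = \xi_a(g) + \xi_{\{0\}}(g') = \xi_a(g).
    \]
    Thus all $\xi_a$ vanish, and
    Proposition~\ref{proposition:FinitePoles} finishes the proof.
\end{proof}

\begin{theorem}
    \label{theorem:RationalComplete}
    The field $k = \R(T)$ is complete in the topology $\tau_k$.
\end{theorem}
\begin{proof}
    Let $(f_\lambda)$ and $c$ be as above. By
    Lemma~\ref{lemma:Koethe}, the set $J$ of variables involved in $c$
    is finite. Put $q = \prod_{t \in J} q_t$. Then $qc$ involves
    finitely many variables, and each of them occurs with finitely
    many exponents, all of them nonnegative integers. Its coefficients
    are real, as those of $q f_\lambda$ are. Hence $qc \in \R[T]$.
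    Since $E$ is a vector space over $\Lambda$, it follows that
    $c \in k$.

    Replacing $f_\lambda$ by $f_\lambda - c$ we may assume $c = 0$.
    Then $\norm{f_\lambda}_w \to 0$ for all moderate $w$. By
    Lemma~\ref{lemma:OneVariable}, applied to every $t \in T$, the net
    tends to zero in the weak topology defined by all functionals
    $f \mapsto \rho_S(gf)$ with $S$ split or $S = \{\infty\}$. The
    seminorms \eqref{eq:PartitionSeminorm} and
    \eqref{eq:OrderSeminorm} are lower semicontinuous for this
    topology. Hence $f_\lambda \to 0$ in $\tau_k$ by
    Lemma~\ref{lemma:LSC}.
\end{proof}

\section{Arbitrary field extensions}
\label{sec:Fields}

Two things remain to be done. We have to show that the basic seminorms
are admissible, and we have to pass from $k$ to its algebraic
extensions. Let $G = \Gal(\kbar/k)$, and let $\tr\colon \kbar \to k$
be the normalized trace, which sends an element to the average of its
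conjugates. It is $k$-linear and $G$-invariant, and it is the identity
on $k$.

\subsection{Estimates for products}

For $x \in \kbar$ let $x^\sharp \in \Lambda$ be the sum of the series
$|x'|$ over the finitely many conjugates $x'$ of $x$. Since
$\sigma(x_1 \cdots x_r) \prec x_1^\sharp \cdots x_r^\sharp$ for every
$\sigma \in G$, we have
\begin{equation}
    \label{eq:TraceMajorant}
    \tr(x_1 \cdots x_r) \prec x_1^\sharp \cdots x_r^\sharp.
\end{equation}

Now fix $t \in T$ and a separated partition of $F$, with an exhaustion
$(F_N)$ as in Definition~\ref{definition:Separated}. We may assume
$F_N \subseteq B_N$. Let $\mathcal{K}_N \subseteq F(t)$ be the set of
all fractions
\begin{equation}
    \frac{P}{(t - a_1) \cdots (t - a_d)}
\end{equation}
with $d \le N$ and $a_j \in F_N$, where $P \in F[t]$ has degree at
most $N$ and coefficients in $B_N$. For given $g \in F(t)$ and $N$
there is an $N'$ with $g \mathcal{K}_N \subseteq \mathcal{K}_{N'}$.

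\begin{lemma}
    \label{lemma:ResidueBound}
    For each $N$ the numbers $|\rho_S(f)|$ are bounded, uniformly over
    all $f \in \mathcal{K}_N$ and all blocks $S$ of the partition.
\end{lemma}
\begin{proof}
    Write $f = P/(Q_1 Q_2)$, where $Q_1$ collects the factors
    $t - a_j$ with $a_j \in S$. We may assume $\deg Q_1 \ge 1$. For a
    zero $b$ of $Q_2$, the polynomial
    \[
    R_b = \frac{Q_1(b) - Q_1(t)}{(t - b)\, Q_1(b)}
    \]
    is inverse to $t - b$ modulo $Q_1$. Hence the sum of the residues
    of $f$ in $S$ is the sum of all finite residues of
    $P \prod_b R_b / Q_1$, where the zeros $b$ are repeated according
    to their multiplicity. This is the coefficient of
    $t^{\deg Q_1 - 1}$ in the remainder of $P \prod_b R_b$ modulo the
    monic polynomial $Q_1$. It is therefore a polynomial with integer
    coefficients in the coefficients of $P$, the $a_j$, and the
    elements $(b - a)^{-1}$ with $Q_1(a) = 0 = Q_2(b)$. This
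    polynomial belongs to a finite list depending only on $N$, and all
    its arguments lie in a bounded set depending only on $N$. Now
    apply Lemma~\ref{lemma:Bounded}.
\end{proof}

The point is that differences of two poles in the same block are never
inverted.

\begin{proposition}
    \label{proposition:BasicAdmissible}
    For every basic seminorm $p$ on $k$, the seminorm $p \circ \tr$ on
    $\kbar$ is admissible.
\end{proposition}
\begin{proof}
    Let first $p = \norm{\,\cdot\,}_w$, with $(T_N)$ as in
    Definition~\ref{definition:Moderate}. Let $C_N$ consist of those
    $x$ for which $x^\sharp$ lies in $B_N$ and involves only variables
    from $T_N$. Then \eqref{eq:TraceMajorant} shows that $p \circ \tr$
    is bounded on $C_N^r$.

    For the other two kinds we first arrange that $p$, extended to
    $F(t)$ by the same formula, is bounded on every $\mathcal{K}_N$.
    In the case \eqref{eq:PartitionSeminorm} let $h_1, h_2, \ldots$
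    list the functions occurring among the $g_i$. Remove from $F_N$
    all blocks $S_i$ with $g_i \notin \{h_1, \ldots, h_N\}$. This is
    still an exhaustion. Let $I_0$ be the finite set of those $i$ for
    which $g_i$ has a pole in $S_i$. For $f \in \mathcal{K}_N$, the
    term with index $i$ vanishes unless $i \in I_0$ or $f$ has a pole
    in $S_i$. So at most $N + |I_0|$ terms are nonzero, and their
    $g_i$ belong to a finite set depending only on $N$. By
    Lemma~\ref{lemma:ResidueBound}, $p$ is bounded on
    $\mathcal{K}_N$.

    In the case \eqref{eq:OrderSeminorm} we use the partition into
    $\{a\}$ and $F \setminus \{a\}$ if $a \in F$. If $a = \infty$ we
    use the trivial partition and $\rho_\infty = -\rho_F$. On
    $\mathcal{K}_N$ we have $\ord_a \ge -N$, so only a fixed finite
    set of terms can be nonzero. Again
    Lemma~\ref{lemma:ResidueBound} applies.

    It remains to find an exhaustion $(C_N)$ of $\kbar$ such that each
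    set $\tr(C_N^r)$ lies in some $\mathcal{K}_{N'}$. Extend the
    valuation $-\deg_t$ from $k$ to a $\Q$-valued valuation of
    $\kbar$, keeping the notation. For every $x \in \kbar$ fix a
    representation $x = y/Q$, where $y$ is integral over $\R[T]$ and
    $0 \ne Q \in \R[T]$. Factor $Q = b (t - a_1) \cdots (t - a_d)$
    over $F$. Let $C_N$ be the set of those $x$ for which
    \[
    d \le N, \quad a_1, \ldots, a_d \in F_N, \quad
    b^{-1} \in B_N, \quad y^\sharp \in B_N,
    \]
    and $\deg_t y' \le N$ for all conjugates $y'$ of $y$. For
    $x_j = y_j/Q_j \in C_N$ we have
    \[
    \tr(x_1 \cdots x_r) = \frac{P}{Q_1 \cdots Q_r}
    \quad \textrm{with} \quad
    P = \tr(y_1 \cdots y_r).
    \]
    The element $P \in k$ is integral over the factorial ring $\R[T]$,
    so it is a polynomial. Moreover, $\deg_t P \le rN$. By
    \eqref{eq:TraceMajorant}, the coefficient
    $P_l \in \R[T \setminus \{t\}]$ of $t^l$ in $P$ satisfies
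    $P_l \prec t^{-l} y_1^\sharp \cdots y_r^\sharp$. Hence the
    elements $P_l/(b_1 \cdots b_r)$ lie in a bounded set depending
    only on $N$ and $r$. This gives the required $N'$.
\end{proof}

\subsection{The topology on the field}

One more kind of seminorm is needed to keep the degree of a limit over
$k$ finite. For a sequence $\sigma_n \to 1$ in $G$ and arbitrary
$g_n \in \kbar$ we put
\begin{equation}
    \label{eq:GaloisSeminorm}
    p(x)
    = \sum_{n=1}^\infty \big|[\tr(g_n(\sigma_n x - x))]_0\big|
    = \sum_{n=1}^\infty
    \big|[\tr((\sigma_n^{-1} g_n - g_n) x)]_0\big|.
\end{equation}
The sum is finite because each $x \in \kbar$ is fixed by almost all
$\sigma_n$.

\begin{lemma}
    \label{lemma:GaloisAdmissible}
    The seminorms \eqref{eq:GaloisSeminorm} on $\kbar$ are admissible.
\end{lemma}
\begin{proof}
    Let $C_N$ consist of those $x$ with $x^\sharp \in B_N$ and
    $\sigma_n x = x$ for all $n \ge N$. On $C_N^r$ only the terms with
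    $n < N$ contribute. They are bounded by \eqref{eq:TraceMajorant}.
\end{proof}

\begin{proposition}
    \label{proposition:IntermediateComplete}
    Let $k \subseteq K \subseteq \kbar$ be a field. Let $\tau_0$ be
    the topology on $K$ defined by the seminorms
    \begin{equation}
        \label{eq:SeminormsOnK}
        x \mapsto p(\tr(gx))
        \quad \textrm{and} \quad
        x \mapsto p'(gx),
    \end{equation}
    where $g \in \kbar$, $p$ is basic, and $p'$ is of the form
    \eqref{eq:GaloisSeminorm}. Then $\tau_0$ satisfies the hypotheses
    of Theorem~\ref{theorem:Criterion}.
\end{proposition}
\begin{proof}
    The seminorms are admissible by
    Proposition~\ref{proposition:BasicAdmissible},
    Lemma~\ref{lemma:GaloisAdmissible}, and
    Lemma~\ref{lemma:Admissible}. Separate continuity is built into
    the definition. Taking $g = x^{-1}$ shows that $\tau_0$ is
    Hausdorff.

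    Let $(x_\lambda)$ be a Cauchy net in $K$. By
    Theorem~\ref{theorem:RationalComplete} the $\tau_k$-limit
    \[
    \theta(g) = \lim_\lambda \tr(g x_\lambda) \in k
    \]
    exists for all $g \in \kbar$. The map $\theta$ is $k$-linear,
    since the multiplication of $k$ is separately continuous. Its
    stabilizer
    $G_\theta = \{\sigma \in G \mid \theta \circ \sigma = \theta\}$ is
    a closed subgroup, because $\sigma \mapsto \theta(\sigma g)$ is
    locally constant for each $g$.

    Suppose that $G_\theta$ is not open. By
    Lemma~\ref{lemma:Profinite} there is a sequence $\sigma_n \to 1$
    outside $G_\theta$. By $k$-linearity we find $g_n$ with
    $\theta(\sigma_n^{-1} g_n - g_n) = 1$. Then every term of
    \eqref{eq:GaloisSeminorm} tends to $1$ along the net, although the
    sum is eventually bounded. This is a contradiction.

    Thus $G_\theta$ contains $\Gal(\kbar/L)$ for a finite Galois
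    extension $L$ of $k$. The trace form of $L$ is nondegenerate, so
    there is an $x \in L$ with $\theta(g) = \tr(gx)$ for all
    $g \in L$. For $g \in \kbar$, neither side changes if $g$ is
    replaced by the average of its conjugates over $L$. Hence the
    formula holds on all of $\kbar$. Every
    $\sigma \in \Gal(\kbar/K)$ fixes all $x_\lambda$ and so lies in
    $G_\theta$. This gives $\tr(g(\sigma x - x)) = 0$ for all $g$,
    that is $\sigma x = x$. Therefore $x \in K$.

    By the definition of $\theta$, the net converges to $x$ in the
    topology given by the first kind of seminorms in
    \eqref{eq:SeminormsOnK}. Those of the second kind are lower
    semicontinuous for this topology, by the second expression in
    \eqref{eq:GaloisSeminorm}. Lemma~\ref{lemma:LSC} shows that
    $x_\lambda \to x$ in $\tau_0$.
\end{proof}

\begin{theorem}[Complete locally convex fields]
    \label{theorem:Main}
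    Let $K$ be an arbitrary field extension of $\R$ or of $\C$.
    \begin{parts}
    \item $K$ has a complete Hausdorff locally convex topology with
        jointly continuous multiplication.
    \item $K$ also has a metrizable locally convex topology with
        jointly continuous multiplication.
    \end{parts}
\end{theorem}
\begin{proof}
    We regard $K$ as an extension of $\R$. Choose a transcendence
    basis $T$ and order it linearly. If $T$ is empty, then $K$ is $\R$
    or $\C$. Otherwise we can identify $K$ with a field between
    $k = \R(T)$ and $\kbar$, by
    Proposition~\ref{proposition:AlgClosed}. The first part follows
    from Proposition~\ref{proposition:IntermediateComplete} and
    Theorem~\ref{theorem:Criterion}.

    For the second part start with $p_0(x) = |[x]_0|$. By
    Lemma~\ref{lemma:Admissible} there are admissible seminorms
    $p_0 \le p_1 \le \cdots$ with
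    $p_n(xy) \le p_{n+1}(x) p_{n+1}(y)$. Their common kernel is an
    ideal which does not contain $1$, so it is zero.
\end{proof}

\begin{remark}
    Unless $K$ is $\R$ or $\C$, the two parts cannot be realized by
    the same topology \cite{zelazko:1960}, and the inversion is
    discontinuous in both cases \cite{arens:1947}. The theorem covers
    $\C(t)$ and its algebraic closure, the formal Laurent series, all
    hyperreal fields, and the meromorphic functions on any connected
    complex manifold. In particular, it answers the locally convex
    part of Grosse-Erdmann's question. The topologies depend on the
    choice of a transcendence basis. We do not claim that they are
    compatible with any analytic structure which $K$ may already have.
\end{remark}

\section{Further results}
\label{sec:Further}

We conclude by discussing which parts of Theorem~\ref{theorem:Main}
survive for algebras other than fields.

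\subsection{Closed prime ideals}

\begin{theorem}
    \label{theorem:Prime}
    Let $\mathcal{A}$ be a commutative unital real or complex algebra.
    The admissible seminorms define a locally convex algebra topology
    on $\mathcal{A}$ in which every radical ideal is closed. If
    $\mathcal{A}$ has no nonzero nilpotent elements, this topology is
    Hausdorff.
\end{theorem}
\begin{proof}
    By Lemma~\ref{lemma:Admissible} we have a locally convex algebra
    topology. Let $\mathfrak{p}$ be a prime ideal. The field of
    fractions of $\mathcal{A}/\mathfrak{p}$ embeds over $\R$ into some
    $\Lambda_T$. So there is a homomorphism
    $\varphi\colon \mathcal{A} \to \Lambda_T$ of real algebras with
    kernel $\mathfrak{p}$. The seminorms
    $x \mapsto |[\varphi(x)]_\gamma|$ are admissible, and
    $\mathfrak{p}$ is their common kernel. Finally, a radical ideal is
    an intersection of prime ideals.
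\end{proof}

\begin{corollary}[Henriksen's question]
    For every topological space $X$, the algebra $C(X)$ has a
    Hausdorff locally convex algebra topology in which all maximal
    ideals, and even all prime ideals, are closed.
\end{corollary}

Müller's example \cite{mueller:1991} shows that the hypothesis on
nilpotent elements in Theorem~\ref{theorem:Prime} cannot be dropped.

\subsection{Normed algebras without a complete topology}

In contrast, completeness does not extend beyond fields in general.
The two gliding hump arguments below are modeled on those of Johnson
\cite{johnson:1967} and of Bade and Curtis \cite{bade.curtis:1960}.

\begin{theorem}
    \label{theorem:Counterexamples}
    Consider the following two normed algebras.
    \begin{parts}
    \item The bounded operators on $\ell^2$ whose matrices have only
        finitely many nonzero entries in each row and in each column.
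        This algebra has no sequentially complete Hausdorff algebra
        topology, whether locally convex or not.
    \item The real sequences taking only finitely many values. This
        commutative semisimple algebra has no sequentially complete
        Hausdorff locally convex algebra topology.
    \end{parts}
\end{theorem}
\begin{proof}
    Let $\mathcal{A}$ be the algebra, and suppose that $\tau$ is a
    topology of the stated kind. We first show that $\tau$ is coarser
    than the norm topology.

    In the first case, let $U$ be a balanced zero neighborhood and
    choose a zero neighborhood $V$ with $VVV \subseteq U$. Partition
    $\N$ into infinite sets $N_j$. Let $v_j \in \mathcal{A}$ be the
    isometry induced by a bijection $\N \to N_j$, and choose
    $\epsilon_j > 0$ with $\epsilon_j v_j, \epsilon_j v_j^* \in V$. If
    $U$ does not absorb the unit ball, there are
    $x_j \in \mathcal{A}$ with $\norm{x_j} \le 1$ and
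    $\epsilon_j^2 x_j / j \notin U$. The block diagonal operator
    $x = \sum_j v_j x_j v_j^*$ belongs to $\mathcal{A}$. For large $j$
    we have $x/j \in V$, and hence
    \[
    \epsilon_j^2 x_j / j
    = (\epsilon_j v_j^*)(x/j)(\epsilon_j v_j) \in U,
    \]
    a contradiction.

    In the second case, let $p$ and $q$ be continuous seminorms with
    $p(xy) \le q(x) q(y)$. Every $x \in \mathcal{A}$ with
    $0 \le x \le 1$ is a convex combination of idempotents. So it
    suffices to bound $p$ on the idempotents. Call an idempotent $e$
    large if $p$ is unbounded on the idempotents below $e$. If $e$ is
    large and $M > 0$, there is an idempotent $f \le e$ with
    $p(f) > M + p(e)$. Then both $p(f)$ and $p(e - f)$ exceed $M$, and
    one of $f$ and $e - f$ is large. Thus, if $1$ were large, we would
    obtain pairwise orthogonal idempotents $f_n$ with
    $p(f_n) \to \infty$. With the sets $N_j$ as above put
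    $e_j = \sup_{n \in N_j} f_n$. Choose $n_j \in N_j$ with
    $p(f_{n_j}) > j\, q(e_j)$, and let $f = \sup_j f_{n_j}$. Then
    $p(f_{n_j}) = p(f e_j) \le q(f) q(e_j)$, which is a contradiction
    for $j \ge q(f)$.

    In both cases the identity now extends, by sequential
    completeness, to an algebra homomorphism $\varphi$ from the norm
    completion $\overline{\mathcal{A}}$ to $\mathcal{A}$. Neither
    algebra is norm complete. So $\varphi$ has a nonzero kernel, as it
    annihilates $x - \varphi(x)$ for
    $x \in \overline{\mathcal{A}} \setminus \mathcal{A}$. Multiplying
    a nonzero element of the kernel on both sides by suitable
    coordinate projections isolates one of its nonzero entries. The
    result is a nonzero element of $\mathcal{A}$ in the kernel. This
    is impossible, since $\varphi$ is the identity on $\mathcal{A}$.
\end{proof}

\begin{remark}
    Integral domains lie between the two situations. They are
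    topologizable as locally convex algebras by
    Theorem~\ref{theorem:Prime}. We do not know whether the topology
    can always be chosen complete.
\end{remark}

\appendix

\section{Valued fields and profinite groups}
\label{sec:Appendix}

We use the following classical facts on valued fields, for which we
refer to \cite[Chap.~3]{aschenbrenner.dries.hoeven:2017}.

First, the Hahn series over an ordered abelian group form a field. By
Neumann's lemma \cite{neumann:1949}, finitely many series of positive
valuation can be substituted into any formal power series. Each
coefficient of the result is a finite sum, and the substitution is a
ring homomorphism. If the power series has nonnegative coefficients,
the substitution therefore preserves the relation $\prec$.

Second, a valued field is henselian as soon as every polynomial
$1 + Z + c_2 Z^2 + \cdots + c_r Z^r$ with $v(c_i) > 0$ has a zero in
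the valuation ring. Indeed, let $P$ be a polynomial over the valuation
ring and let $a$ be an element of it with $0 < v(P(a)) < \infty$ and
$v(P'(a)) = 0$. Then $P(a + Z P(a)/P'(a))/P(a)$ is of this form.

Third, a henselian valued field is algebraically closed if its value
group is divisible and its residue field is algebraically closed of
characteristic zero. In residue characteristic zero, the degree of a
finite extension of a henselian field is the product of the
ramification index and the residue degree, and here both equal one.

Concerning profinite groups we need the existence of continuous
sections: for a closed subgroup $N$ of a profinite group $G$, the
projection $G \to G/N$ has a continuous right inverse
\cite[Chap.~I, \S1.2, Prop.~1]{serre:1997}. The next lemma is a
consequence. Note that $G$ need not be metrizable.

\begin{lemma}
    \label{lemma:Profinite}
    Let $G_0$ be a closed subgroup of a profinite group $G$ which is
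    not open. Then there is a sequence in $G \setminus G_0$ converging
    to $1$.
\end{lemma}
\begin{proof}
    The group $G_0$ is the intersection of the open subgroups
    $N' G_0$, where $N'$ is open and normal. As $G_0$ is not open,
    there is a decreasing sequence of open normal subgroups $N_n$ for
    which $N_n G_0$ is strictly decreasing. Put $N = \bigcap_n N_n$
    and choose $\eta_n \in N_n \setminus N_{n+1} G_0$. By compactness,
    every open set containing $N$ contains some $N_n$. Hence
    $\eta_n N \to N$ in $G/N$. Let $s\colon G/N \to G$ be a continuous
    section. After multiplying from the right by $s(N)^{-1} \in N$ we
    may assume $s(N) = 1$. Then $\sigma_n = s(\eta_n N)$ converges to
    $1$. It lies in the coset $\eta_n N$, which does not meet $G_0$.
\end{proof}

\addcontentsline{toc}{section}{References}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{arens:1947}
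R.~Arens, \emph{Linear topological division algebras},
Bull. Amer. Math. Soc. \textbf{53} (1947), 623--630.

\bibitem{aschenbrenner.dries.hoeven:2017}
M.~Aschenbrenner, L.~van den Dries, J.~van der Hoeven,
\emph{Asymptotic Differential Algebra and Model Theory of
  Transseries}, Ann. of Math. Studies 195, Princeton University Press,
2017.

\bibitem{bade.curtis:1960}
W.~G. Bade, P.~C. Curtis, Jr.,
\emph{Homomorphisms of commutative Banach algebras},
Amer. J. Math. \textbf{82} (1960), 589--608.

\bibitem{beiser.waldmann:2014}
S.~Beiser, S.~Waldmann,
\emph{Fréchet algebraic deformation quantization of the Poincaré
  disk}, J. reine angew. Math. \textbf{688} (2014), 147--207.

\bibitem{cuntz:2005}
J.~Cuntz, \emph{Bivariant $K$-theory and the Weyl algebra},
$K$-Theory \textbf{35} (2005), 93--137.

\bibitem{frankiewicz.plebanek:1995}
R.~Frankiewicz, G.~Plebanek,
\emph{An example of a non-topologizable algebra},
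Studia Math. \textbf{116} (1995), 85--87.

\bibitem{grosse-erdmann:1995}
K.-G. Grosse-Erdmann,
\emph{The locally convex topology on the space of meromorphic
  functions}, J. Austral. Math. Soc. Ser. A \textbf{59} (1995),
287--303.

\bibitem{hinrichs:1964}
L.~A. Hinrichs,
\emph{The existence of topologies on field extensions},
Trans. Amer. Math. Soc. \textbf{113} (1964), 397--405.

\bibitem{johnson:1967}
B.~E. Johnson,
\emph{Continuity of homomorphisms of algebras of operators},
J. London Math. Soc. \textbf{42} (1967), 537--541.

\bibitem{mueller:1991}
V.~Müller, \emph{On topologizable algebras},
Studia Math. \textbf{99} (1991), 149--153.

\bibitem{neumann:1949}
B.~H. Neumann, \emph{On ordered division rings},
Trans. Amer. Math. Soc. \textbf{66} (1949), 202--252.

\bibitem{serre:1997}
J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{slutsky.sodin.wennman:2025}
K.~Slutsky, M.~Sodin, A.~Wennman,
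\emph{Equivariant Borel liftings in complex analysis and PDE},
arXiv:2507.12058.

\bibitem{waelbroeck:1971}
L.~Waelbroeck, \emph{Topological Vector Spaces and Algebras},
Lecture Notes in Math. 230, Springer, 1971.

\bibitem{williamson:1954}
J.~H. Williamson, \emph{On topologising the field $C(t)$},
Proc. Amer. Math. Soc. \textbf{5} (1954), 729--734.

\bibitem{zelazko:1960}
W.~Żelazko, \emph{A theorem on $B_0$ division algebras},
Bull. Acad. Polon. Sci. \textbf{8} (1960), 373--375.

\bibitem{zelazko:1990}
W.~Żelazko,
\emph{Example of an algebra which is nontopologizable as a locally
  convex topological algebra},
Proc. Amer. Math. Soc. \textbf{110} (1990), 947--949.

\bibitem{zelazko:1994}
W.~Żelazko, \emph{On topologization of countably generated algebras},
Studia Math. \textbf{112} (1994), 83--88.

\bibitem{zelazko:1996}
W.~Żelazko,
\emph{Concerning topologization of real or complex algebras},
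Colloq. Math. \textbf{71} (1996), 111--113.

\end{thebibliography}
\end{footnotesize}

\end{document}
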